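\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\lb}{\varLambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Determining modes for 3D NSE via level sets]{Determining modes for the \\ 3D Navier-Stokes equations via level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short and elementary proof of the theorem of Cheskidov, Dai, and Kavlie on determining modes for weak solutions of the forced 3D Navier-Stokes equations (NSE). It uses no paraproducts, commutators, or cancellations in the nonlinear term. The proof shows that the determining wavenumber matters only through the volumes of the superlevel sets of the velocity.

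\bigskip

\noindent CLASSIFICATION CODE: 35Q35, 37L30.
\end{abstract}

\maketitle

\section{Introduction}

Consider an incompressible fluid on the torus $\T^3=[0,L]^3$ whose velocity $u$ and pressure $p$ obey the Navier-Stokes equations (NSE)
\begin{equation}\label{nse}
\left\{
\begin{array}{l}
u_t+(u\cdot\nabla)u-\nu\Delta u+\nabla p=f,\\
\nabla\cdot u=0.
\end{array}
\right.
\end{equation}
Throughout, the viscosity $\nu$ is positive, and both the force $f$ and the velocity have zero mean.

Foias and Prodi \cite{FP} discovered that finitely many Fourier modes determine the long-time behavior of a two-dimensional flow. Estimates of their number can be found in \cite{FMTT,JT}. In three dimensions, Constantin, Foias, Manley, and Temam \cite{CFMT} reached the same conclusion for solutions that stay bounded in $H^1$. Cheskidov, Dai, and Kavlie \cite{CDK} dispensed with this assumption by letting the number of modes depend on the solution and on time. Refining the dissipation wavenumber of Cheskidov and Shvydkoy \cite{CS}, they assigned to a weak solution $u$ and an exponent $r\in(2,3)$ the wavenumber
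\begin{equation}\label{eq:Lambda}
\begin{split}
\lb_{u,r}(t):=\min\big\{\lambda_q:\ &\lambda_p^{-1+\frac3r}\|u_p\|_{L^r}<c_r\nu\ \ \forall p>q,\\
&\text{and}\ \ \lambda_q^{-1}\|u_{\leq q}\|_{L^\infty}<c_r\nu,\ \ q\in\N\big\}.
\end{split}
\end{equation}
Here $\lambda_q=2^q/L$, the fields $u_p$ and $u_{\leq q}$ are Littlewood-Paley projections of $u(t)$ (see Section~\ref{sec:pre}), $\min\emptyset=\infty$, and $u_{\leq\infty}=u$. The small constant $c_r>0$ depends on $r$ alone. In \cite{CDK} it is fixed in the course of the proof, and here it may be any number satisfying \eqref{eq:cr}.

Our purpose is to give a simple proof of their main theorem and of its version on the attractor.

\begin{Theorem}[\cite{CDK}]\label{thm}
Fix $r\in(2,3)$. Given weak solutions $u$ and $v$ of \eqref{nse} on $[0,\infty)$, define $Q(t)$ by $\lambda_{Q(t)}=\max\{\lb_{u,r}(t),\lb_{v,r}(t)\}$. Suppose that
\begin{equation}\label{eq:dm}
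u(t)_{\leq Q(t)}=v(t)_{\leq Q(t)}
\end{equation}
for all $t>0$. Then
\[
\lim_{t\to\infty}\|u(t)-v(t)\|_{L^2}=0.
\]
\end{Theorem}

\begin{Theorem}[\cite{CDK}]\label{cor}
Let $u$ and $v$ be weak solutions on $(-\infty,0]$ that are bounded in $L^2$, for instance Leray-Hopf solutions on the weak global attractor. If \eqref{eq:dm} holds for all $t<0$, then $u(t)=v(t)$ for all $t\leq0$.
\end{Theorem}

The proof in \cite{CDK} applies Bony's decomposition to the equation for $u-v$ and estimates six resulting sums over dyadic blocks. Cheskidov and Dai \cite{CD} and Cheskidov and Peng \cite{CP} later found other determining wavenumbers, with sharper bounds in terms of Kolmogorov's dissipation wavenumber. Their proofs follow the same scheme in $H^s$, $s\leq0$, and add commutator estimates.

We look instead at the size of the region where the velocity is large. Let
\begin{equation}\label{eq:K}
K_u(t):=\sup\Big\{\lambda>0:\ \Big|\Big\{x\in\T^3:|u(x,t)|>\frac{\nu\lambda}{16}\Big\}\Big|>\lambda^{-3}\Big\},
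\end{equation}
with $\sup\emptyset=0$. Thus, at every length scale $\ell<1/K_u$, the local Reynolds number $\ell|u|/\nu$ exceeds $1/16$ only on a set of volume at most $\ell^3$. Chebyshev's inequality will show that $K_u\leq\lb_{u,r}$, so both theorems reduce to the following one.

\begin{Theorem}\label{thm:K}
Let $u$ and $v$ be weak solutions of \eqref{nse} on an interval $I$. Suppose that, for almost every $t\in I$, their Fourier coefficients satisfy
\[
\widehat u(k,t)=\widehat v(k,t)\qquad\text{whenever}\quad |k|/L\leq\max\{K_u(t),K_v(t)\}.
\]
Then, with $\kappa_0=2\pi/L$,
\begin{equation}\label{eq:decay}
\|u(t)-v(t)\|_{L^2}^2\leq e^{-\nu\kappa_0^2(t-t_0)}\|u(t_0)-v(t_0)\|_{L^2}^2
\end{equation}
for all $t_0\leq t$ in $I$.
\end{Theorem}

The proof rests on a dichotomy. At each wavenumber $\lambda$, either the set in \eqref{eq:K} has volume at most $\lambda^{-3}$, or $w=u-v$ has no modes below $\lambda$. Integrating over $\lambda$ gives
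\[
\|u\otimes u-v\otimes v\|_{L^2}\leq\frac{\nu}{2}\|\nabla w\|_{L^2},
\]
and the viscous term absorbs the whole nonlinearity at once.

The techniques involved are classical. Cutting a function at a frequency that depends on the level is the device in the proof of the Sobolev inequality by Chemin and Xu \cite{CX} (see also \cite[Chapter 1]{BCD}). Lemma~\ref{l:level} is the usual argument for the embedding $B^{-1+3/r}_{r,\infty}\subset L^{3,\infty}$, carried out above $\lb_{u,r}$. Lemma~\ref{l:hardy} is a variant of the Hardy-type inequality $\|gw\|_{L^2}\lesssim\|g\|_{L^{3,\infty}}\|\nabla w\|_{L^2}$ on $\R^3$ (see \cite{St}), whose use for uniqueness and stability of Navier-Stokes flows is well established; see Lemari\'e-Rieusset \cite[Chapter 21]{LR} and Karch, Pilarczyk, and Schonbek \cite{KPS}. Sparse superlevel sets of the velocity appear in the regularity criterion of Gruji\'c \cite{G}, and Bradshaw \cite{B} showed that the difference of two flows decays while one of them is bounded and the difference is concentrated at high enough frequencies. What we add is the observation that \eqref{eq:Lambda} controls the superlevel sets, and that \eqref{eq:dm} compensates exactly for the levels it does not control. None of the results just mentioned is used below, and both lemmas are proved in full.

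Section~\ref{sec:pre} fixes the notation, and Section~\ref{sec:pf} contains the entire proof. In Section~\ref{sec:bounds}, on which the proof does not depend, we bound the time average of $K_u$.

\section{Preliminaries}
\label{sec:pre}

\subsection{Notation}
The $L^p$ norm is written $\|\cdot\|_p$, the $L^2$ pairing $(\cdot,\cdot)$, and the volume of a set $|E|$. Vectors and matrices carry the Euclidean norm, so that $|a\otimes b|=|a||b|$. The relation $X\lesssim Y$ means that $X\leq CY$ for an absolute constant $C$.

Replacing $u(x,t)$ with $Lu(Lx,L^2t)$ gives a solution on the unit torus with the same viscosity, and multiplies $\lb_{u,r}$ and $K_u$ by $L$. We therefore take $L=1$ in this section and the next. Then $\lambda_q=2^q$ for $q\in\N=\{0,1,\dots\}$, and for $\lambda>0$ we set
\[
P_\lambda u:=\sum_{k\in\Z^3,\ |k|\leq\lambda}\widehat u(k)e^{2\pi ik\cdot x}.
\]

\subsection{Definition of solutions}

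\begin{Definition}
Let $I$ be an interval and $f\in L^2_{\rm loc}(I;H^{-1})$. A weak solution of \eqref{nse} on $I$ is a divergence-free field $u\in C_{\rm w}(I;L^2)\cap L^2_{\rm loc}(I;H^1)$ with zero mean such that
\begin{equation}\label{eq:weak}
(u(t),\phi)-(u(t_0),\phi)=\int_{t_0}^t\big[(u\otimes u-\nu\nabla u,\nabla\phi)+(f,\phi)\big]\,d\tau
\end{equation}
for all $t_0\leq t$ in $I$ and all smooth divergence-free fields $\phi$ on $\T^3$.
\end{Definition}

Leray-Hopf solutions are the weak solutions that also satisfy the energy inequality. That inequality is not needed for Theorems~\ref{thm}--\ref{thm:K}.

\subsection{Littlewood-Paley decomposition}
We need the decomposition only to read the definition \eqref{eq:Lambda}. As in \cite{CDK}, take a radial function $0\leq\chi\in C_0^\infty(\R^3)$ that equals $1$ for $|\xi|\leq3/4$ and vanishes for $|\xi|\geq1$, and put
\begin{equation}\label{eq:LP}
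u_{\leq q}:=\sum_{k\in\Z^3}\chi(2^{-q-1}k)\,\widehat u(k)e^{2\pi ik\cdot x},\qquad u_q:=u_{\leq q}-u_{\leq q-1}.
\end{equation}
If $u\in L^2$ has zero mean, then $u=\sum_{q\geq0}u_q$ in $L^2$. Bernstein's inequality provides an absolute constant $B\geq1$ such that
\begin{equation}\label{Bern}
\|u_q\|_{s'}\leq B\lambda_q^{\frac3s-\frac3{s'}}\|u_q\|_s,\qquad 1\leq s\leq s'\leq\infty.
\end{equation}
(It is Young's inequality for the kernel of the multiplier $\chi(2^{-q-2}k)$, which fixes $u_q$. This kernel has $L^1$ norm $\lesssim1$ and $L^\infty$ norm $\lesssim\lambda_q^3$.) From now on, $c_r$ is any number with
\begin{equation}\label{eq:cr}
0<c_r\leq\frac{1-2^{1-3/r}}{64B}.
\end{equation}

\section{Proof of Theorems \ref{thm}, \ref{cor}, and \ref{thm:K}}
\label{sec:pf}

In the two lemmas time is frozen, $u\in L^2$ has zero mean, and
\[
E_\lambda:=\{x\in\T^3:|u(x)|>\nu\lambda/16\}.
\]

\begin{Lemma}\label{l:level}
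For every $r\in(2,3)$ we have $K_u\leq\lb_{u,r}$.
\end{Lemma}

\begin{proof}
We may assume that $\lb_{u,r}=\lambda_m<\infty$. Given $\lambda\geq\lambda_m$, choose $q\geq m$ with $\lambda_q\leq\lambda<\lambda_{q+1}$. By \eqref{eq:Lambda}, \eqref{Bern}, and \eqref{eq:cr},
\[
\|u_{\leq q}\|_\infty\leq c_r\nu\lambda_m+\sum_{m<p\leq q}Bc_r\nu\lambda_p\leq2Bc_r\nu\lambda\leq\frac{\nu\lambda}{32},
\]
and, since $r<3$,
\[
\|u-u_{\leq q}\|_r\leq c_r\nu\sum_{p>q}\lambda_p^{1-3/r}=\frac{c_r\nu\lambda_{q+1}^{1-3/r}}{1-2^{1-3/r}}\leq\frac{\nu\lambda}{32}\,\lambda^{-3/r}.
\]
The first bound forces $|u-u_{\leq q}|>\nu\lambda/32$ on $E_\lambda$. The second bound and Chebyshev's inequality then give $|E_\lambda|\leq\lambda^{-3}$.
\end{proof}

\begin{Lemma}\label{l:hardy}
If $w\in H^1$ and $\widehat w(k)=0$ for all $|k|\leq K_u$, then
\[
\big\||u|\,|w|\big\|_2\leq\frac\nu4\|\nabla w\|_2.
\]
\end{Lemma}

\begin{proof}
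If $\lambda\leq K_u$, then $P_\lambda w=0$. If $\lambda>K_u$, then $|E_\lambda|\leq\lambda^{-3}$. In either case
\begin{equation}\label{eq:dichotomy}
\int_{E_\lambda}|w|^2\,dx\leq2\lambda^{-3}\|P_\lambda w\|_\infty^2+2\|w-P_\lambda w\|_2^2.
\end{equation}
There are $24n^2+2\leq26n^2$ lattice points with $\max_i|k_i|=n\geq1$, so
\[
\sum_{0<|k|\leq\lambda}|k|^{-5/2}\leq26\sum_{1\leq n\leq\lambda}n^{-1/2}\leq52\lambda^{1/2}.
\]
As $\widehat w(0)=0$, the Cauchy-Schwarz inequality yields
\begin{equation}\label{eq:sup}
\|P_\lambda w\|_\infty^2\leq52\lambda^{1/2}\sum_{0<|k|\leq\lambda}|k|^{5/2}|\widehat w(k)|^2.
\end{equation}
Now write $(16|u|/\nu)^2=\int_0^\infty2\lambda\mathbf 1_{E_\lambda}\,d\lambda$. Using \eqref{eq:dichotomy}, \eqref{eq:sup}, Parseval's identity, and Tonelli's theorem, we find
\[
\begin{split}
\frac{16^2}{\nu^2}\int_{\T^3}|u|^2|w|^2\,dx
&=\int_0^\infty2\lambda\int_{E_\lambda}|w|^2\,dx\,d\lambda\\
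&\leq4\sum_{k\neq0}|\widehat w(k)|^2\bigg(52|k|^{5/2}\int_{|k|}^\infty\lambda^{-3/2}\,d\lambda+\int_0^{|k|}\lambda\,d\lambda\bigg)\\
&=418\sum_{k\neq0}|k|^2|\widehat w(k)|^2=\frac{418}{4\pi^2}\|\nabla w\|_2^2\leq16\|\nabla w\|_2^2.\qedhere
\end{split}
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
Put $w:=u-v$ and $F:=u\otimes u-v\otimes v=u\otimes w+w\otimes v$. Lemma~\ref{l:hardy}, applied to $u$ and to $v$, shows that $\|F\|_2\leq\frac\nu2\|\nabla w\|_2$ for almost every time.

Fix $N\geq1$ and subtract the identities \eqref{eq:weak} for $u$ and $v$. Let $\phi$ run through an orthonormal basis of the finite-dimensional space of divergence-free trigonometric polynomials with frequencies $|k|\leq N$. We see that $P_Nw$ is locally absolutely continuous in time and that, almost everywhere,
\[
\frac{d}{dt}\|P_Nw\|_2^2+2\nu\|\nabla P_Nw\|_2^2=2(F,\nabla P_Nw)\leq\nu\|\nabla w\|_2^2.
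\]
Since $\|\nabla w\|_2^2=\|\nabla P_Nw\|_2^2+\|\nabla(w-P_Nw)\|_2^2$ and $\|\nabla P_Nw\|_2\geq\kappa_0\|P_Nw\|_2$, it follows that
\[
\frac{d}{dt}\|P_Nw\|_2^2+\nu\kappa_0^2\|P_Nw\|_2^2\leq\nu\|\nabla(w-P_Nw)\|_2^2.
\]
Hence, for all $t_0\leq t$ in $I$,
\[
\|P_Nw(t)\|_2^2\leq e^{-\nu\kappa_0^2(t-t_0)}\|w(t_0)\|_2^2+\nu\int_{t_0}^t\|\nabla(w-P_Nw)\|_2^2\,d\tau.
\]
The integral tends to zero as $N\to\infty$, because $w\in L^2(t_0,t;H^1)$. This proves \eqref{eq:decay}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm} and \ref{cor}]
The multiplier $\chi(2^{-Q-1}k)$ in \eqref{eq:LP} equals $1$ for $|k|\leq\lambda_Q$. Hence \eqref{eq:dm} implies that $\widehat u(k,t)=\widehat v(k,t)$ for $|k|\leq\lambda_{Q(t)}$, and $\lambda_{Q(t)}\geq\max\{K_u(t),K_v(t)\}$ by Lemma~\ref{l:level}. So \eqref{eq:decay} holds. Send $t\to\infty$ for Theorem~\ref{thm}, and $t_0\to-\infty$ for Theorem~\ref{cor}.
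\end{proof}

\section{Explicit estimates of the average determining wavenumber}
\label{sec:bounds}

We return to a torus of arbitrary size $L$. By Lemma~\ref{l:level}, every upper bound for $\lb_{u,r}$ is also one for $K_u$. The basic bound is even easier to obtain directly.

\begin{Lemma}\label{l:bound}
For $3<s<\infty$ we have $K_u\leq(16\|u\|_s/\nu)^{\frac{s}{s-3}}$. In particular,
\[
K_u\lesssim\frac{\|\nabla u\|_2^2}{\nu^2}.
\]
\end{Lemma}

\begin{proof}
If $|E_\lambda|>\lambda^{-3}$, then Chebyshev's inequality gives $\lambda^{s-3}<(16\|u\|_s/\nu)^s$. For the second claim, take $s=6$ and use the Sobolev inequality.
\end{proof}

Let $f$ be independent of time, let $G=\|f\|_{H^{-1}}/(\nu^2\kappa_0^{1/2})$ be the Grashof number, and let $\langle\cdot\rangle$ denote the average over a time interval of length $T$. On the weak global attractor the energy inequality gives $\langle\|\nabla u\|_2^2\rangle\leq\nu G^2/(T\kappa_0)+\nu^2\kappa_0G^2$ (see \cite[Section 5]{CDK}). Therefore
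\[
\langle K_u\rangle\lesssim\frac{G^2}{\nu T\kappa_0}+\kappa_0G^2.
\]
This matches the general bound for $\langle\lb_{u,r}\rangle-\lambda_0$ in \cite{CDK}, with no parameter $r$. We make no claim about the sharper intermittency-dependent bounds that \cite{CD,CP} prove for their wavenumbers.

We close with two remarks on $\lb_{u,r}$. First, \eqref{Bern} gives
\[
\lambda_p^{-1+\frac3r}\|u_p\|_r\lesssim\lambda_p^{-\frac12}\|\nabla u\|_2,\qquad
\lambda_q^{-1}\|u_{\leq q}\|_\infty\lesssim\lambda_q^{-\frac12}\|\nabla u\|_2.
\]
Thus $\lb_{u,r}(t)$ is finite for almost every $t$. Since Theorem~\ref{thm:K} ignores null sets of times, it does not matter how \eqref{eq:dm} is interpreted when $Q(t)=\infty$.

Second, $K_u$ can be much smaller than $\lb_{u,r}$. On the unit torus, the shear flow $u=\frac{\nu}{16}\big(0,\sin(2\pi\lambda_px_1),0\big)$ is a steady solution with force $-\nu\Delta u$, and it has $K_u=0$. On the other hand, $u=u_p$ and $\lambda_p^{-1+3/r}\|u_p\|_r\to\infty$ as $p\to\infty$, so $\lb_{u,r}\geq\lambda_p$ for all large $p$.

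\end{document}
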